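\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title[The wrapping number and annular Khovanov homology]{On the Wrapping Number, Annular Khovanov Homology, and the Thurston Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theoremA}{Theorem~\ref{thm:Upper}}
\newtheorem*{theoremB}{Theorem~\ref{thm:Lower}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AKh}{\mathit{AKh}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\wrap}{\operatorname{wrap}}
\newcommand{\wt}{\operatorname{wt}}
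\newcommand{\adet}{\operatorname{adet}}

\begin{document}

\begin{abstract}
Grigsby conjectured that the top annular grading in the annular Khovanov homology of a link in the solid torus equals the wrapping number. We prove this whenever the homology in that top grading has nonzero Euler characteristic at $q=\sqrt{-1}$. For these links we also prove the wrapping conjecture of Hoste and Przytycki, which is false in general. In particular, both statements hold for all homologically thin annular links and all quasi-alternating annular links. For arbitrary links we prove a fractional form of a skein inequality which Grigsby's conjecture predicts. We do not settle her conjecture in full.
\end{abstract}
\maketitle

\section{Introduction}

The most basic geometric invariant of a link $L$ in the solid torus is its {\em wrapping number}, $\wrap(L)$, the least number of points in which $L$ meets a meridian disk. Quantum topology supplies two lower bounds for it:
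\begin{enumerate}
\item the degree, $\deg_z\langle L\rangle$, of the Kauffman bracket $\langle L\rangle\in\Z[A^{\pm1}][z]$, where $z$ is the core of the solid torus;
\item the largest annular grading, $d(L)$, in which the annular Khovanov homology $\AKh(L)$ of Asaeda, Przytycki and Sikora \cite{APS} is nonzero.
\end{enumerate}
All Khovanov and Floer homology groups in this paper have $\Z_2$ coefficients. The definitions give
\begin{equation}\label{eqn:Basic}
\deg_z\langle L\rangle\;\leq\; d(L)\;\leq\;\wrap(L).
\end{equation}
Hoste and Przytycki \cite{HP} conjectured in 1995 that the outer terms always agree. Ren \cite{Ren} recently gave a counterexample. His knot has $d(L)=\wrap(L)$, so it leaves open the categorified statement, proposed by Grigsby in 2010.

\begin{conjecture}[Grigsby; see {\cite[Conj.~1.2]{Martin}}]\label{conj:Grigsby}
Every annular link satisfies $d(L)=\wrap(L)$.
\end{conjecture}

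The usual way to verify either conjecture is to start from a disk and find a nonzero term in the matching degree. We work in the other direction, starting from the homology and producing a disk. Let $P_L(z)$ be the Kauffman bracket at $A=e^{\pi i/4}$, and let $e(L)$ be its degree. Call $L$ {\em sharp} if $e(L)=d(L)$. This condition can be read from $\AKh(L)$ alone: it says that the summand in annular grading $d(L)$ has nonzero Euler characteristic at $q=i$.

\begin{theorem}\label{thm:Main}
If $L$ is a sharp annular link, then
\[\deg_z\langle L\rangle=d(L)=\wrap(L).\]
\end{theorem}

Write $h$, $j$ and $k$ for the homological, quantum and annular gradings, and put $\delta=j-2h-k$. A link is {\em thin} if its homology lies in a single $\delta$--grading.

\begin{corollary}\label{cor:Thin}
The conjectures of Hoste--Przytycki and of Grigsby hold for every thin annular link. More generally, they hold whenever $\delta$ is constant modulo $4$ on the summand of $\AKh(L)$ in annular grading $d(L)$.
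\end{corollary}

\begin{proof}
Up to a unit, the coefficient of $z^{d(L)}$ in $P_L$ is the sum of $i^{\delta}$ over a homogeneous basis of that summand; see Equation (\ref{eqn:Euler}). The terms of this sum are equal, so $L$ is sharp.
\end{proof}

In Section \ref{sec:QA} we deduce both conjectures for quasi-alternating annular links, and for infinite families obtained from sharp links by tangle replacement.

Earlier positive results are mostly diagrammatic. Hoste and Przytycki \cite{HP} treated diagrams satisfying an adequacy condition. Martin \cite{Martin} and Daniels--Zhang \cite{DZ} proved Conjecture \ref{conj:Grigsby} for further families by exhibiting homology classes. Closer to our approach, Grigsby and Ni \cite{GN} used the Floer homology of a double branched cover to recognize braids. Xie and Zhang \cite{Xie,XZ} used instantons to bound $d(L)$ below by a generalized Thurston norm. Their theorem produces a surface, but that surface may have positive genus, and Martin showed that their bound can be arbitrarily far from $d(L)$.

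Our method is to remove the genus by comparing two bounds which charge different amounts for a handle. A {\em meridional surface} is a connected, oriented, properly embedded surface in the solid torus, transverse to $L$, whose boundary is one meridian. Set
\[w_t(L)=\min\{\,t\,g(S)+|S\cap L| \;:\; S \mbox{ a meridional surface}\,\}.\]
The norm of Xie and Zhang is $w_2$. The two bounds are as follows.

\begin{theoremA}
Every annular link satisfies $w_4(L)\leq d(L)$.
\end{theoremA}

\begin{theoremB}
Every annular link satisfies $e(L)\leq w_2(L)$.
\end{theoremB}

The first is assembled from known results: the spectral sequence of Roberts \cite{Roberts}, the detection of the Thurston norm by Floer homology, and equivariant surface theory in the spirit of Edmonds \cite{Edmonds}. The second is McMullen's inequality, once $P_L$ is identified with a specialization of the Alexander polynomial.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
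Let $S$ realize $w_4(L)$. Then
\[4g(S)+|S\cap L|\;\leq\; d(L)\;=\;e(L)\;\leq\;2g(S)+|S\cap L|.\]
Hence $S$ is a disk meeting $L$ in $e(L)$ points. Since $e(L)\leq\deg_z\langle L\rangle$, both inequalities in (\ref{eqn:Basic}) are equalities.
\end{proof}

This falls short of Conjecture \ref{conj:Grigsby}. The argument says nothing about links, such as Martin's, for which $w_2(L)<d(L)$. For general links we prove something weaker. If $L_0$ and $L_1$ are the smoothings of a crossing of $L$, then the conjecture and the skein exact sequence predict that
\begin{equation}\label{eqn:Skein}
\wrap(L)\leq\max\{\wrap(L_0),\wrap(L_1)\}.
\end{equation}
Theorem \ref{thm:Fractional} is a fractional form of this prediction, valid at every crossing of every annular link.

Section \ref{sec:Background} fixes notation and states the results we quote. Sections \ref{sec:Upper} and \ref{sec:Lower} prove the two bounds. Section \ref{sec:QA} contains the applications. Section \ref{sec:Smoothings}, which is independent of the others, concerns (\ref{eqn:Skein}).

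\section{Background: Notation and Standard Results}\label{sec:Background}

Let $U\subset S^3$ be an unknot, and let $V$ be its exterior, identified with a thickened annulus. An {\em annular link} is a nonempty link $L\subset V$. It is {\em odd} if it meets a meridian disk $D$ in an odd number of points.

\subsection{The bracket and its categorification}
We normalize the Kauffman bracket so that a contractible circle contributes $-A^2-A^{-2}$ and an essential circle contributes $z$. The polynomial $P_L$ depends on the diagram only through a power of $e^{\pi i/4}$. We set $e(L)=-\infty$ if $P_L=0$.

We use the conventions of \cite{Roberts} for $\AKh(L)$. Its graded Euler characteristic $\sum(-1)^hq^jy^k\dim\AKh^{h,j,k}(L)$ equals, up to a unit, the bracket with $q=-A^{-2}$ and $z=qy+q^{-1}y^{-1}$. At $A=e^{\pi i/4}$ we have $q=i$. Substituting $y=u/i$ gives
\begin{equation}\label{eqn:Euler}
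\sum_{\delta,k} i^{\delta}u^k\dim\AKh^{\delta,k}(L)\;=\;\epsilon\, P_L(u+u^{-1}),\qquad |\epsilon|=1.
\end{equation}

We need three standard properties.
\begin{enumerate}
\item The summands in gradings $k$ and $-k$ have the same dimension, and $d(L)$ is unchanged by taking the mirror.
\item Adding a separate essential circle to a diagram raises $d(L)$ by one.
\item The complex of a diagram is filtered by the resolutions of any chosen set of crossings, compatibly with $k$. For a single crossing this gives the skein exact sequence.
\end{enumerate}

\subsection{Floer homology of the double branched cover}
Suppose $L$ is odd. Let $\Sigma(L)$ be the double cover of $S^3$ branched along $L$, with covering involution $\tau$. A tilde denotes a preimage in $\Sigma(L)$. Thus $\widetilde U$ is a knot with exterior $\widetilde V$ and Seifert surface $\widetilde D$. The class
\[\alpha=[\widetilde D]\in H_2(\widetilde V,\partial\widetilde V)\]
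is fixed by $\tau$, and it defines an Alexander grading on $\HFK(\Sigma(L),\widetilde U)$. Let $b(L)$ be the difference between the largest and smallest Alexander gradings in which this group is nonzero.

\begin{theorem}[Roberts \cite{Roberts}; see also \cite{GW}]\label{thm:Roberts}
Let $L$ be odd, and let $W$ be a two-dimensional space with Alexander gradings $\pm\frac12$. There is a spectral sequence from the annular Khovanov homology of the mirror of $L$ to $\HFK(\Sigma(L),\widetilde U)\otimes W$. It splits along $k$, which corresponds, up to an overall sign, to twice the Alexander grading.
\end{theorem}

Comparing the ranges of the two gradings, we obtain
\begin{equation}\label{eqn:Breadth}
b(L)+1\leq d(L).
\end{equation}

Write $x$ for the Thurston norm. In a sutured manifold with sutures $\gamma$, the {\em sutured Thurston norm} $x^s(\alpha)$ is the minimum, over surfaces representing $\alpha$, of the sum over components $F$ of $\max\{0,\frac12|F\cap\gamma|-\chi(F)\}$.

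\begin{theorem}[Friedl--Juh\'asz--Rasmussen \cite{FJR}]\label{thm:FJR}
For an irreducible, balanced sutured manifold with toroidal boundary, $x^s(\alpha)$ is the maximum of $\langle\mathfrak s-\mathfrak t,\alpha\rangle$ over relative Spin$^c$ structures $\mathfrak s,\mathfrak t$ in the support of sutured Floer homology.
\end{theorem}

The theorem rests on the decomposition and nonvanishing theorems of \cite{Juhasz}, and, like them, holds over $\Z_2$. We apply it to $\widetilde V$ with two sutures which are meridians of $\widetilde U$, so that the sutured Floer homology is $\HFK(\Sigma(L),\widetilde U)$. Any surface representing $\alpha$ has a component with nonzero algebraic intersection with each suture. If $\partial\widetilde V$ is incompressible, that component is not a disk. Therefore
\begin{equation}\label{eqn:Norm}
x(\alpha)+1\leq b(L)\qquad\mbox{if $\widetilde V$ is irreducible and $\partial$--irreducible.}
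\end{equation}

\subsection{Taut normal surfaces}
Let $N$ be a compact, oriented, irreducible, $\partial$--irreducible, triangulated $3$--manifold. An oriented surface representing a nonzero class in $H_2(N,\partial N)$ is {\em taut} if it is incompressible and $\partial$--incompressible, realizes the Thurston norm, and has no null-homologous union of components. In particular it has no sphere or disk components. It is {\em lw-taut} if it meets the $1$--skeleton in the fewest points among taut surfaces in its class.

\begin{theorem}[Tollefson--Wang {\cite[Sec.~3]{TW}}]\label{thm:TW}
Every nonzero class $\alpha$ has an lw-taut normal representative. Any two such representatives have compatible quadrilateral types, and their normal sum can be oriented so as to be a taut representative of $2\alpha$.
\end{theorem}

\section{From Khovanov Homology to Meridional Surfaces}\label{sec:Upper}

In this section we prove:

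\begin{theorem}\label{thm:Upper}
Every annular link satisfies $w_4(L)\leq d(L)$.
\end{theorem}

The coefficient $4$ comes from the Riemann--Hurwitz formula. For a meridional surface $S$,
\begin{equation}\label{eqn:RH}
-\chi(\widetilde S)=4g(S)+|S\cap L|-2.
\end{equation}

\begin{lemma}\label{lemma:Equivariant}
If $L$ is odd and $\widetilde V$ is irreducible and $\partial$--irreducible, then $w_4(L)\leq x(\alpha)+2$.
\end{lemma}

\begin{proof}
Triangulate $V$ with $L$ as a full subcomplex, and lift the triangulation to $\widetilde V$. Let $G$ be an lw-taut normal representative of $\alpha$. Then $\tau G$ is another. By Theorem \ref{thm:TW}, the normal sum $H=G+\tau G$ is a taut representative of $2\alpha$. In particular $-\chi(H)=2x(\alpha)$, and every component of $H$ has $\chi\leq0$.

The normal coordinates of $H$ agree on the two lifts of each tetrahedron. After a normal isotopy, $H$ is therefore the preimage of a normal surface $S'\subset V$, which is transverse to $L$.

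Let $H_-$ be the union of the components of $H$ on which the given orientation differs from its image under $\tau$. Then $2[H_-]=[H]-\tau_*[H]=0$. The group $H_2(\widetilde V,\partial\widetilde V)$ is torsion-free and $H$ is taut, so $H_-$ is empty. Hence the orientation descends to $S'$, and $[S']=2[D]$.

The boundary curves of $S'$ are essential in $\partial V$, since those of $H$ are essential in $\partial\widetilde V$. Their total class is twice the meridian, so they are all meridians. Whenever two adjacent ones are oppositely oriented, join them by the annulus between them and push it slightly into $V$. This creates no intersections with $L$ and does not change the Euler characteristic of the preimage. Every component still has a preimage with $\chi\leq0$.

We end with two coherently oriented boundary curves. They lie on different components $S_1,S_2$, because a connected oriented surface represents a class which is primitive or zero. Each $S_m$ is meridional, and
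\[-\chi(\widetilde S_1)-\chi(\widetilde S_2)\leq 2x(\alpha).\]
Now apply (\ref{eqn:RH}) to the one with smaller $-\chi(\widetilde S_m)$.
\end{proof}

\begin{lemma}\label{lemma:Breadth}
If $L$ is odd, then $w_4(L)\leq b(L)+1$.
\end{lemma}

\begin{proof}
Suppose first that $\widetilde V$ is irreducible. If it is also $\partial$--irreducible, combine Lemma \ref{lemma:Equivariant} with (\ref{eqn:Norm}).

Otherwise $\widetilde V$ is a solid torus, so the null-homologous knot $\widetilde U$ is the unknot in $S^3$ and $b(L)=0$. The equivariant loop theorem \cite{MY} gives a compressing disk $E$ with $\tau E=E$ or $\tau E\cap E=\emptyset$. In the second case $E$ would project to a meridian disk missing $L$, which is impossible since $L$ is odd. In the first case $\tau$ acts freely on $\partial E$, so it rotates $E$, and the quotient is a meridian disk meeting $L$ once. Thus $w_4(L)=1$.

Now suppose that $\widetilde V$ is reducible. By the equivariant sphere theorem for involutions \cite{KT}, there is an essential sphere which is either disjoint from its image, or invariant and transverse to the fixed set. Since $V$ contains no projective plane, this sphere projects to a sphere meeting $L$ in zero or two points. The latter bounds a ball $B\subset V$. Form $L'$ by deleting $L\cap B$ in the first case, and by replacing it with an unknotted arc in the second.

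The link $L'$ is odd, and $\widetilde V$ is the connected sum of the corresponding cover for $L'$ with a closed manifold $Z\neq S^3$. We may choose $D$ to miss $B$. The K\"unneth formula \cite{OSknot} then gives
\[\HFK(\Sigma(L),\widetilde U)\cong\HFK(\Sigma(L'),\widetilde U)\otimes\HF(Z),\]
with the second factor in Alexander grading zero. That factor is nonzero for every closed $Z$ \cite{AL}, so $b(L)=b(L')$. Also $w_4(L)\leq w_4(L')$, because the trivial pair $(B,B\cap L')$ can be shrunk to miss any given surface. Induction on the number of prime summands of $\widetilde V$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Upper}]
For odd $L$, combine Lemma \ref{lemma:Breadth} with (\ref{eqn:Breadth}). Otherwise, add a separate essential circle to a diagram of $L$, obtaining an odd link $L^+$. Every meridional surface meets the new circle, so
\[w_4(L)+1\leq w_4(L^+)\leq d(L^+)=d(L)+1.\qedhere\]
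\end{proof}

\section{Relationship to the Alexander Polynomial}\label{sec:Lower}

In this section we prove:

\begin{theorem}\label{thm:Lower}
Every annular link satisfies $e(L)\leq w_2(L)$.
\end{theorem}

Orient $L$ and $U$. Let $\nabla_L(t,s)$ be the Conway potential function of $L\cup U$, with the variable $t$ on every component of $L$ and the variable $s$ on $U$. We use the following standard facts; see \cite{Hartley}.
\begin{enumerate}
\item At a crossing of $L$, we have $\nabla_{L_+}-\nabla_{L_-}=(t-t^{-1})\nabla_{L_{\rm or}}$, where $L_{\rm or}$ is the oriented smoothing.
\item The potential function of a connected sum along $U$ is $s-s^{-1}$ times the product of those of the summands. It vanishes on split links.
\item If $L$ is a knot, reversing it changes $\nabla_L(t,s)$ to $-\nabla_L(t^{-1},s)$.
\item $\nabla_L(t^{-1},s^{-1})=\pm\nabla_L(t,s)$. Up to a signed monomial, $\nabla_L(t,s)$ equals $\Delta(t^2,\ldots,t^2,s^2)$, where $\Delta$ is the multivariable Alexander polynomial of $L\cup U$.
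\item The positive $(2,2m)$ torus link has potential function $Q_{m-1}(ts+t^{-1}s^{-1})$.
\end{enumerate}
Here $Q_0=1$, $Q_1(z)=z$ and $Q_m=zQ_{m-1}-Q_{m-2}$ are the Chebyshev polynomials.

The next statement is an annular form of the familiar fact that the Jones and Alexander polynomials both specialize to the determinant.

\begin{proposition}\label{prop:Potential}
If a diagram of $L$ has writhe $w$, and $\ell=lk(L,U)$, then
\[(-e^{3\pi i/4})^{-w}\,P_L(u+u^{-1})\;=\;i^{1-\ell}\,(u+u^{-1})\,\nabla_L(i,iu).\]
\end{proposition}

\begin{proof}
Call the two sides $f(L)$ and $f'(L)$, and write $z=u+u^{-1}$ and $A=e^{\pi i/4}$. Both sides are invariants of oriented annular links. The skein relation for the normalized bracket is
\[-A^4f(L_+)+A^{-4}f(L_-)=(A^2-A^{-2})f(L_{\rm or}),\]
which reads $f(L_+)-f(L_-)=2i\,f(L_{\rm or})$. By (1), $f'$ satisfies the same relation.

Both invariants vanish on a contractible unknot. Both are multiplicative when diagrams are placed in concentric annuli. For $f'$ this follows from (2), since $s-s^{-1}=iz$ at $s=iu$.

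Let $C_m$ be the closure of the positive braid $\sigma_1\cdots\sigma_{m-1}$, oriented so that $\ell=m$. By \cite{Turaev}, the skein relation expresses every oriented annular link as a linear combination of the contractible unknot and of concentric unions of the $C_m$ and their reverses. It therefore suffices to compare $f$ and $f'$ on $C_m$ and its reverse.

Contractible circles have value zero, so $P_{C_1}=z$ and $P_{C_2}=Az^2$. For $m\geq3$, smoothing the last crossing and removing a kink gives
\[P_{C_m}=Az\,P_{C_{m-1}}-A^2P_{C_{m-2}}.\]
Hence $P_{C_m}=A^{m-1}zQ_{m-1}(z)$. With either orientation,
\[f(C_m)=(-A^{-2})^{m-1}zQ_{m-1}(z)=i^{m-1}zQ_{m-1}(z).\]

The link $C_m\cup U$ is the positive $(2,2m)$ torus link. At $(t,s)=(i,iu)$ we have $ts=-u$, so (5) gives
\[f'(C_m)=i^{1-m}zQ_{m-1}(-z)=i^{m-1}zQ_{m-1}(z).\]
For the reverse, (3) and $t^{-1}s=u$ give $-i^{1+m}zQ_{m-1}(z)$, which is the same value.
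\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lower}]
Let $S$ be a meridional surface, and put $c=2g(S)+|S\cap L|$. If $c=0$, then $L\cup U$ is split and $P_L=0$.

Suppose $c\geq1$. The part of $S$ in the exterior of $L\cup U$ is connected, has Euler characteristic $1-c$, and is dual to the class $lk(\,\cdot\,,U)$. That class thus has Thurston norm at most $c-1$. McMullen \cite{McMullen} proved that the Alexander norm is at most the Thurston norm for the exterior of a link with at least two components. So the breadth of $\Delta$ in the variable of $U$ is at most $c-1$.

By (4), all exponents of $s$ in $\nabla_L$ lie in $[1-c,\,c-1]$. Proposition \ref{prop:Potential} now shows that $P_L$ has degree at most $c$.
\end{proof}

\section{Quasi-Alternating Links and Tangle Replacements}\label{sec:QA}

Define the {\em annular determinant} by $\adet(L)=|P_L(2)|$. The following definition is modelled on that of Ozsv\'ath and Szab\'o \cite{OSbranched}. Roberts \cite{Roberts} considered a related class.

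\begin{definition}
The {\em quasi-alternating annular links} form the smallest class $\mathcal Q$ with these properties.
\begin{enumerate}
\item Every link with a crossingless diagram consisting of essential circles is in $\mathcal Q$.
\item If some diagram of $L$ has a crossing whose smoothings $L_0,L_1$ are in $\mathcal Q$ and satisfy $\adet(L)=\adet(L_0)+\adet(L_1)$, then $L\in\mathcal Q$.
\end{enumerate}
\end{definition}

The definition allows arbitrary isotopies between successive smoothings. It does not supply a meridian disk for $L$, because efficient disks for $L_0$ and $L_1$ may pass through the crossing many times.

\begin{corollary}\label{cor:QA}
Every $L\in\mathcal Q$ satisfies $\deg_z\langle L\rangle=d(L)=\wrap(L)$.
\end{corollary}

\begin{proof}
Setting $u=1$ in (\ref{eqn:Euler}) gives $\adet(L)\leq\dim\AKh(L)$, with equality exactly when $\delta$ is constant modulo $4$. Equality holds for $m$ essential circles, both sides being $2^m$. It is inherited under (2), because the skein exact sequence gives
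\[\dim\AKh(L)\leq\dim\AKh(L_0)+\dim\AKh(L_1)=\adet(L).\]
Now apply Corollary \ref{cor:Thin}.
\end{proof}

The next result has no thinness hypothesis.

\begin{corollary}\label{cor:Tangle}
Let $L_0,L_1$ be the smoothings of a crossing in an annular diagram. Suppose that $L_0$ is sharp and $d(L_1)\leq d(L_0)$. Let $L_T$ be the result of replacing the crossing by a rational tangle $T$. Then, for all but at most one $T$,
\[\deg_z\langle L_T\rangle=d(L_T)=\wrap(L_T)=\wrap(L_0).\]
\end{corollary}

\begin{proof}
Put $d=d(L_0)$. Filter the complex of $L_T$ by the resolutions of $T$. Each graded piece is the complex of $L_0$ or $L_1$ with some contractible circles added. Hence $d(L_T)\leq d$.

Expanding $T$ gives $P_{L_T}=\lambda_0P_{L_0}+\lambda_1P_{L_1}$. At $A=e^{\pi i/4}$ the pair $(\lambda_0,\lambda_1)$ is nonzero, and its ratio determines the fraction of $T$, hence $T$ itself \cite{GK}. The coefficient of $z^d$ in $P_{L_0}$ is nonzero, so the coefficient of $z^d$ in $P_{L_T}$ vanishes for at most one $T$. For every other $T$ we have $e(L_T)=d(L_T)=d$. Apply Theorem \ref{thm:Main} to $L_T$ and to $L_0$.
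\end{proof}

\section{Smoothings of an Arbitrary Crossing}\label{sec:Smoothings}

We now drop all hypotheses on $L$. Let $B$ be a small ball around a crossing, with smoothings $L_0$ and $L_1$. Let $n$ be the least number of points in which $L$ meets a meridian disk disjoint from $B$. All three links have wrapping number at most $n$.

A meridian disk for $L_m$ can be isotoped, without changing its number of intersections with $L_m$, so that it meets $B$ in parallel disks separating the two arcs of $L_m\cap B$. If there are $p$ of these, we say that the disk {\em passes through the crossing $p$ times}. Each passage can be removed at the cost of two intersections. The next theorem says that the two smoothings must share this possible saving.

\begin{theorem}\label{thm:Fractional}
For $m=0,1$, let $D_m$ be a meridian disk which meets $L_m$ in $n-2a_m$ points and passes through the crossing $p_m\geq1$ times. Then
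\[\frac{a_0}{p_0}+\frac{a_1}{p_1}\leq1.\]
\end{theorem}

This is a fractional analogue, for disks, of Lov\'asz's splitting-off theorem for cuts in Eulerian graphs \cite{Lovasz}. The proof uses disk exchanges of the kind found in \cite{MY} and \cite{JO}.

Draw both smoothings at once, as the sides of a square $R$ in the interior of $B$. Let $\Gamma$ be the graph consisting of $\partial R$ and the rest of the link, attached to the corners of $R$ by four radial {\em legs}. Suppose a meridian disk $D$ is transverse to $\Gamma$. Let $v_m$ count its intersections with the two sides belonging to $L_m$, and let $v$ count its other intersections with $\Gamma$. For $r\in[0,1]$, define its {\em weight} and {\em slope} by
\[\wt_r(D)=v+(1-r)v_0+rv_1,\qquad \sigma(D)=v_1-v_0.\]
Weights of subdisks are defined in the same way.

Let $F(r)$ be the least weight of a meridian disk, and call $D$ {\em $r$--minimal} if it realizes $F(r)$. A subset of $\Z_{\geq0}^3$ has finitely many minimal elements, so $F$ is the minimum of finitely many affine functions.

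\begin{lemma}\label{lemma:Normal}
Let $0<r<1$.
\begin{enumerate}
\item Every $r$--minimal disk satisfies $v+\max\{v_0,v_1\}\geq n$.
\item Two disjoint $r$--minimal disks cannot have slopes of opposite signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be $r$--minimal and transverse to $R$. Remove the circles of $D\cap R$ by surgery along innermost disks in $R$, discarding the resulting spheres. All edges have positive weight, so minimality implies that these spheres miss $\Gamma$. The arcs of $D\cap R$ are therefore unchanged. No arc has both ends on one side of $R$, since an outermost such arc could be pushed off, lowering the weight.

Thus each arc either cuts off a corner or joins opposite sides. Disjoint arcs of the second kind all join the same pair of sides. They join the sides of $L_1$ when $\sigma(D)>0$, and the sides of $L_0$ when $\sigma(D)<0$. This proves (2).

Suppose there are $c$ corner arcs and $c'$ others, so that $\max\{v_0,v_1\}=c+2c'$. Slide each corner arc over its corner, creating one intersection with a leg. Then slide each remaining arc over a side, creating two. The resulting disk misses $R$ and meets $\Gamma$ in $v+c+2c'$ points. It can be pushed radially out of $B$, which proves (1).
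\end{proof}

\begin{lemma}\label{lemma:Exchange}
Let $0<r<1$. Given two $r$--minimal disks, there are two disjoint $r$--minimal disks with the same sum of slopes.
\end{lemma}

\begin{proof}
Consider pairs $(P,P')$ of $r$--minimal disks with the given sum of slopes, in general position and with disjoint boundaries. Choose one with the fewest circles of intersection, and suppose there is such a circle.

Call a subdisk $E$ of $P$ or $P'$ a {\em leaf} if it meets the other disk exactly in $\partial E$. Let $E^*$ be the subdisk of the other disk bounded by $\partial E$. Replacing $E^*$ by $E$ gives a meridian disk, so $\wt_r(E^*)\leq\wt_r(E)$. Let $\mu$ be the least weight of a leaf. If $E$ has weight $\mu$, then so does $E^*$, since $E^*$ contains a leaf.

If $\mu=0$, then $E$ and $E^*$ miss $\Gamma$. Replacing $E^*$ by a push-off of $E$ removes a circle and changes no weight or slope. This is a contradiction.

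If $\mu>0$, then for each leaf $E$ of weight $\mu$, the disk $E^*$ contains exactly one leaf $\phi(E)$. This leaf has weight $\mu$, and $E^*-\phi(E)$ misses $\Gamma$. Let $E_1,\ldots,E_N$ be a periodic orbit of $\phi$. Those $E_m^*$ which lie in the same disk are pairwise disjoint, because nested ones would contain the same leaf, and $\phi$ is injective on the orbit.

Replace every $E_m^*$ by $E_m$ simultaneously. We obtain two embedded meridian disks with the original weights. Their union meets $\Gamma$ in the same points as $P\cup P'$, so the sum of the slopes is unchanged. No new intersections appear, since each $E_m$ has been removed from its original disk as part of $E_{m-1}^*$.

For the same reason, $\partial E_m$ is no longer a circle of intersection, unless $E_{m-1}^*=E_m$. In that case $N=2$, and the new disks touch along this circle without crossing, so a small isotopy separates them there. Either way the number of circles drops, again a contradiction.
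\end{proof}

\begin{proposition}\label{prop:Max}
There is an $r\in[0,1]$ with $F(r)\geq n$.
\end{proposition}

\begin{proof}
The function $F$ is concave and piecewise linear. Each linear piece is realized by a disk which is $r$--minimal for some $r\in(0,1)$. If the first piece has nonpositive slope, then Lemma \ref{lemma:Normal}(1) gives $F(0)=v+v_0\geq n$. Likewise, $F(1)\geq n$ if the last piece has nonnegative slope.

Otherwise $F$ has a maximum at some $r\in(0,1)$. By Lemma \ref{lemma:Normal}(1), it suffices to find an $r$--minimal disk of slope zero. Suppose there is none. Then $r$--minimal disks of both signs exist. Let $\sigma_+$ be their least positive slope and $\sigma_-$ their greatest negative slope.

Lemma \ref{lemma:Exchange} gives disjoint $r$--minimal disks whose slopes sum to $\sigma_++\sigma_-$. By Lemma \ref{lemma:Normal}(2), the two slopes have the same sign. Their sum is then at least $2\sigma_+$ or at most $2\sigma_-$, which is impossible.
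\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fractional}]
Arrange that each passage of $D_0$ meets each side of $L_1$ once, and similarly for $D_1$. For $r$ as in Proposition \ref{prop:Max},
\[n\leq n-2a_0+2p_0r,\qquad n\leq n-2a_1+2p_1(1-r).\]
Thus $a_0/p_0\leq r$ and $a_1/p_1\leq1-r$.
\end{proof}

\begin{corollary}
Suppose some meridian disk meets $L_0$ in fewer than $n$ points and passes through the crossing once. Then $\wrap(L_1)=n$, and (\ref{eqn:Skein}) holds.
\end{corollary}

\begin{proof}
By parity, $a_0\geq1=p_0$. Theorem \ref{thm:Fractional} then gives $a_1\leq0$ for every disk $D_1$ which passes through the crossing. Disks missing $B$ meet $L_1$ at least $n$ times by definition.
\end{proof}

We do not prove (\ref{eqn:Skein}) when the disks for both smoothings must pass through the crossing several times. A failure of (\ref{eqn:Skein}) in that case would disprove Conjecture \ref{conj:Grigsby}.

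\end{document}
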